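\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,mathtools,a4wide,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bi}{{\bm i}}
\newcommand{\bj}{{\bm j}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\cone}{cone}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{On the classification of string polytopes up to unimodular equivalence}
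\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reduced word for the longest element of a Weyl group and a dominant weight determine a string polytope, whose lattice points index a crystal basis and whose toric variety is a degeneration of a flag variety. We classify the string polytopes of regular weights up to unimodular equivalence, for all reduced words in all Lie types. Two of them are equivalent if and only if their defining data are related by a Dynkin diagram isomorphism, commutation moves, and one further kind of move, which we call a slide. As applications, we show that the toric degeneration determines the reduced word up to the same moves, and we find the string polytopes of Gelfand--Tsetlin type in type $C$ for every regular weight.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $\g$ be a complex semisimple Lie algebra, and $R(w_0)$ the set of reduced words for the longest element $w_0$ of its Weyl group. Applying Kashiwara's raising operators along a word $\bi\in R(w_0)$ attaches an integer vector to each element of the crystal basis of highest weight $\lambda$. These vectors are the lattice points of the \emph{string polytope} $\Delta_\bi(\lambda)$ of Littelmann \cite{Lit} and Berenstein--Zelevinsky \cite{BZ}. String polytopes include the Gelfand--Tsetlin polytopes of types $A$ and $C$. They are moment polytopes of toric degenerations of flag varieties \cite{Cal,AB}, they are Newton--Okounkov bodies \cite{Kav}, and they are used to construct mirror families \cite{Rus}. A single weight thus gives many polytopes with the same Ehrhart polynomial, and one wants to know which of them are really different. Cho--Kim--Lee--Park \cite{CKLP} posed the problem of classifying string polytopes up to unimodular equivalence, and Cho--Fujita--Lee \cite{CFL} took it up in types $B$ and $C$.

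Earlier results either describe one equivalence class or concern small rank. The class of the Gelfand--Tsetlin polytope was determined in type $A$ for regular weights in \cite{CKLP}, and in type $C$ for the sum $\rho$ of the fundamental weights in \cite{CFL}. Both papers rely on counting facets. Bossinger--Lamboglia--Mincheva--Mohammadi \cite{BLMM} computed the string polytopes of weight $\rho$ in types $A_3$ and $A_4$. Recently, Hong--Kim--Lee \cite{HKL} showed by computer that those of type $A_4$ form exactly $23$ classes.

In this paper we solve the problem for all regular weights in all types. Let $j_1,\dots,j_p$ be the successive vertices of a subdiagram of type $A_p$ of the Dynkin diagram. A \emph{slide} is a replacement
\begin{equation}\label{eq:slide}
(\bi',\ j_p,\dots,j_2,j_1,\ \bi'')\ \longmapsto\ (\bi'^{+},\ j_1,j_2,\dots,j_p,\ \bi''),
\end{equation}
where $\bi'$ is an arbitrary reduced word for the longest element of $\langle s_{j_1},\dots,s_{j_{p-1}}\rangle$, and $\bi'^+$ is obtained from $\bi'$ by changing each $j_k$ to $j_{k+1}$. Note that a slide takes place at the beginning of the word. We write $\bi\approx\bj$ if $\bi$ and $\bj$ are connected by slides and commutation moves. Let $P_{++}$ be the set of regular dominant integral weights. Our main result is the following.

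\begin{theorem}\label{thm:main}
Let $\g,\g'$ be complex semisimple Lie algebras. Let $\bi,\bj$ be reduced words for the longest elements of their Weyl groups, and $\lambda,\mu$ regular dominant integral weights of $\g,\g'$, respectively. Then the following are equivalent.
\begin{enumerate}
\item The polytopes $\Delta_\bi(\lambda)$ and $\Delta_\bj(\mu)$ are unimodularly equivalent.
\item There is an isomorphism $\sigma$ of Dynkin diagrams such that $\sigma(\lambda)=\mu$ and $\sigma(\bi)\approx\bj$.
\end{enumerate}
Moreover, every unimodular equivalence $\Delta_\bi(\lambda)\to\Delta_\bj(\mu)$ is a composite of the maps attached in Section~\ref{sec:slide} to diagram isomorphisms, commutation moves, and slides.
\end{theorem}

Here an isomorphism of Dynkin diagrams is a bijection preserving the Cartan matrix. For type $A_4$, the theorem gives the number $23$ by hand (Example~\ref{ex:count}). The proof uses only the facet normals, so it also applies to the toric variety $X_\bi(\lambda)$ of $\Delta_\bi(\lambda)$ without its polarization.

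\begin{theorem}\label{thm:toric}
In the setting of Theorem~\ref{thm:main}, if $X_\bi(\lambda)$ and $X_\bj(\mu)$ are isomorphic as varieties, then $\sigma(\bi)\approx\bj$ for some isomorphism $\sigma$ of Dynkin diagrams. For each $\lambda\in P_{++}$ in type $A_n$, the varieties $X_\bi(\lambda)$ form $2^{\Theta(n^2)}$ isomorphism classes.
\end{theorem}

We also extend \cite[Theorem~1.2]{CFL} from $\rho$ to all regular weights. Number the diagram $C_n$ so that $\alpha_n$ is the long simple root, and put
\[
\bi_C^{(n)}\coloneqq(n,\ n-1,n,n-1,\ \dots,\ 1,2,\dots,n,\dots,2,1).
\]

\begin{theorem}\label{thm:GT}
Let $\g$ be of type $C_n$ with $n\ge2$, and $\lambda\in P_{++}$. Then $\Delta_\bi(\lambda)$ is unimodularly equivalent to the Gelfand--Tsetlin polytope $GT_{C_n}(\lambda)$ if and only if $\bi=\bi_C^{(n)}$.
\end{theorem}

The facets of a string polytope are of two kinds: those of the string cone, and those depending on $\lambda$. A unimodular equivalence may mix the two kinds, and the main task is to control this. The facets depending on the weight meet in a smooth vertex. A toric degeneration shows that every smooth vertex has extremal weight, and we deduce that the mixing takes place in a Levi subalgebra at the beginning of the word. Linear relations among the facet normals then show that it can be undone by slides. When there is no mixing, the same relations recover the word. We do not need an explicit list of the facets, which is why the proof is uniform in the type. Singular weights and combinatorial equivalence are not treated here.

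This paper is organized as follows. Section~\ref{sec:cones} recalls the Berenstein--Zelevinsky description of string cones and derives the relations among facet normals. Section~\ref{sec:slide} constructs the equivalence attached to a slide. In Section~\ref{sec:smooth}, we study smooth vertices and pass to a Levi subalgebra. Section~\ref{sec:class} contains the proofs of the three theorems.

\section{Berenstein--Zelevinsky description of string cones}\label{sec:cones}

Let $I$ be the vertex set of the Dynkin diagram of $\g$, and $W$ the Weyl group. We write $\alpha_i,\alpha_i^\vee,\varpi_i^\vee$ for the simple roots, simple coroots, and fundamental coweights, and set $c_{i,j}=\langle\alpha_j,\alpha_i^\vee\rangle$. Let $\Phi^+$ be the set of positive roots and $N=|\Phi^+|$. For $J\subseteq I$, let $\Phi_J$ be the root subsystem and $w_0^J$ the longest element attached to $J$.

\subsection{String polytopes}
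Fix $\bi=(i_1,\dots,i_N)\in R(w_0)$ and put
\[
w_k=s_{i_{k+1}}\cdots s_{i_N},\qquad \beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}.
\]
Then $\Phi^+=\{\beta_1,\dots,\beta_N\}$, and we order $\Phi^+$ accordingly. A position $k$ is \emph{last} if the letter $i_k$ does not occur after $k$. Otherwise $k^+$ denotes the next position with this letter.

For an element $b$ of the crystal $B(\infty)$ or $B(\lambda)$, set $b_0=b$, $a_k=\varepsilon_{i_k}(b_{k-1})$, and $b_k=\tilde e_{i_k}^{\,a_k}b_{k-1}$. The vector $a=(a_1,\dots,a_N)$ is the \emph{string datum} of $b$. Define linear forms on $\R^N$ by
\[
x_k=a_k+\sum_{l>k}c_{i_k,i_l}\,a_l\qquad(1\le k\le N).
\]
They form a basis of the lattice $(\Z^N)^*$. Descending induction on $k$ gives
\begin{equation}\label{eq:weight}
\sum_{l>k}a_l\alpha_{i_l}=\sum_{l>k}x_l\; s_{i_k}\cdots s_{i_1}\beta_l\qquad(0\le k\le N).
\end{equation}

\begin{theorem}[{\cite[Section~1]{Lit}}]
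The string data of $B(\infty)$ are the lattice points of a rational polyhedral cone $\cC_\bi\subseteq\R^N_{\ge0}$. For a dominant integral weight $\lambda$, the string data of $B(\lambda)$ are the lattice points of
\[
\Delta_\bi(\lambda)=\{a\in\cC_\bi\mid x_k(a)\le\langle\lambda,\alpha_{i_k}^\vee\rangle\text{ for }1\le k\le N\}.
\]
\end{theorem}

The \emph{weight} of $a\in\Delta_\bi(\lambda)$ is $\wt(a)=\lambda-\sum_ka_k\alpha_{i_k}=\lambda-\sum_kx_k(a)\beta_k$. The numbers $\langle\lambda,\alpha_{i_k}^\vee\rangle-x_k$ are the Lusztig coordinates of \cite{MG}, although we shall not use this. For a linear form $\ell=\sum_lm_lx_l$, set
\[
n_k(\ell)=\sum_{l\le k}m_l\,\alpha_{i_l}^\vee,\qquad \deg\ell=n_N(\ell).
\]
The vectors $n_k(\ell)$ determine $\ell$. We compare such vectors coefficientwise in the basis of simple coroots.

\subsection{Trails and facets}
Let $V(\varpi_i^\vee)$ be the fundamental module of the Langlands dual Lie algebra, and denote the lowering Chevalley generators of that algebra by $f_j$.

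\begin{definition}
A \emph{trail of type $i$} is a sequence of weights $\eta_N=s_i\varpi_i^\vee,\ \eta_{N-1},\dots,\eta_0=w_0\varpi_i^\vee$ of $V(\varpi_i^\vee)$ such that $\eta_{k-1}=\eta_k-r_k\alpha_{i_k}^\vee$ with $r_k\in\Z_{\ge0}$, and such that $f_{i_1}^{r_1}\cdots f_{i_N}^{r_N}$ is nonzero on the weight space of weight $s_i\varpi_i^\vee$. The \emph{form} of the trail is
\begin{equation}\label{eq:form}
\ell=\sum_k\bigl(\langle\alpha_{i_k},w_k\varpi_i^\vee\rangle-r_k\bigr)x_k .
\end{equation}
Equivalently, $n_k(\ell)=w_k\varpi_i^\vee-\eta_k$ for all $k$. In particular, $\deg\ell=\alpha_i^\vee$.
\end{definition}

\begin{theorem}[{\cite[Theorem~3.10]{BZ}}]\label{thm:BZ}
The cone $\cC_\bi$ is defined by the inequalities $\ell\ge0$, where $\ell$ runs over the forms of the trails of all types.
\end{theorem}

To compare with \cite{BZ}, put $\gamma_k=-\eta_k$. The Chevalley involution turns our trails into the $\bi$-trails $(\gamma_k)$ from $\varpi^\vee_{i^*}$ to $w_0s_{i^*}\varpi^\vee_{i^*}$, where $\alpha_{i^*}=-w_0\alpha_i$. The coefficient of $a_k$ in $\ell$ is $\frac12\langle\alpha_{i_k},n_{k-1}(\ell)+n_k(\ell)\rangle=\frac12\langle\alpha_{i_k},\gamma_{k-1}+\gamma_k\rangle$, as in \cite{BZ}.

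Let $\Pi_i$ be the convex hull of the forms of the trails of type $i$, and $\cL_i$ its set of vertices. Put
\[
\cL=\bigsqcup_{i\in I}\cL_i,\qquad \cE=\{x_1,\dots,x_N\},\qquad \cN_\bi=\cE\sqcup(-\cL).
\]
Let $h\in\Z^N$ be the point with $x_k(h)=1$ for all $k$. Then $v(h)=1$ for $v\in\cE$ and $v(h)=-1$ for $v\in-\cL$.

\begin{proposition}[{cf.\ \cite{KS}}]\label{prop:facets}
A linear form of degree $\alpha_i^\vee$ is nonnegative on $\cC_\bi$ if and only if it lies in $\Pi_i$. The inequalities $\ell\ge0$ with $\ell\in\cL$ define the facets of $\cC_\bi$. For $\lambda\in P_{++}$, the set of primitive outward facet normals of $\Delta_\bi(\lambda)$ is $\cN_\bi$.
\end{proposition}

\begin{proof}
Let $a^\lambda$ be the point with $x_k(a^\lambda)=\langle\lambda,\alpha_{i_k}^\vee\rangle$ for all $k$. Then $\ell(a^\lambda)=\langle\lambda,\deg\ell\rangle$, so $a^\lambda$ is an interior point of $\cC_\bi$. A form that is nonnegative on $\cC_\bi$ is a nonnegative combination of $\cL$. If its degree is $\alpha_i^\vee$, this must be a convex combination of $\cL_i$. The first two assertions follow. Near $0$, the polytope $\Delta_\bi(\lambda)$ agrees with $\cC_\bi$, and near $a^\lambda$ it is defined by the $N$ inequalities on the $x_k$. Hence each element of $\cN_\bi$ gives a facet. It is primitive because its value at $h$ is $\pm1$.
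\end{proof}

\begin{example}
For $\bi=(1,2,1)$ in type $A_2$, we have $x_1=a_1-a_2+2a_3$, $x_2=a_2-a_3$, and $x_3=a_3$. The cone is given by $a_1\ge0$ and $a_2\ge a_3\ge0$. Thus $\cL_1=\{x_3\}$ and $\cL_2=\{x_2,\ x_1+x_2-x_3\}$.
\end{example}

\begin{lemma}\label{lem:bounds}
Let $\ell\in\Pi_i$ and $0\le k\le N$. Then $n_k(\ell)\ge0$. If $w_k\alpha_i^\vee$ is positive, then $n_k(\ell)\le w_k\alpha_i^\vee$. Otherwise $n_k(\ell)=0$.
\end{lemma}

\begin{proof}
We may assume that $\ell$ is the form of a trail. By the contravariant form, the corresponding monomial in the raising generators with indices $i_1,\dots,i_k$ sends the lowest weight vector to a nonzero vector of weight $\eta_k$. This vector lies in the opposite Demazure module with highest weight $s_{i_k}\cdots s_{i_1}w_0\varpi_i^\vee=w_k\varpi_i^\vee$. Hence $n_k(\ell)\ge0$. Similarly, $\eta_k$ is a weight of the Demazure module with lowest weight $y\varpi_i^\vee$, where $y$ is the longer of $w_k$ and $w_ks_i$. Hence $n_k(\ell)\le w_k\varpi_i^\vee-y\varpi_i^\vee$, which gives the rest.
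\end{proof}

\begin{lemma}\label{lem:last}
We have $x_k\in\cL$ if and only if $k$ is last. Moreover, $\Pi_{i_N}=\{x_N\}$.
\end{lemma}

\begin{proof}
Let $q$ be the last position with letter $i$, so that $w_{q-1}\varpi_i^\vee=s_i\varpi_i^\vee$. Setting $\eta_l=s_i\varpi_i^\vee$ for $l\ge q$ and $\eta_l=w_l\varpi_i^\vee$ for $l<q$ gives a trail with form $x_q$. By Lemma~\ref{lem:bounds}, this form minimizes every $n_l$ on $\Pi_i$, so it is a vertex. If $k<q$, $i_k=i$, and $x_k$ were the form of a trail, then $\eta_{q-1}=\varpi_i^\vee-2\alpha_i^\vee$, which is not a weight of $V(\varpi_i^\vee)$. Finally, $w_k\alpha_{i_N}^\vee$ is negative for $k<N$, so the last assertion follows from Lemma~\ref{lem:bounds}.
\end{proof}

\subsection{Relations among facet normals}
The next lemma reflects the Laurent phenomenon for the cluster structure of \cite{BFZ}, and is related to the operators of Nakashima--Zelevinsky \cite{NZ}. We give a direct proof.

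\begin{lemma}\label{lem:edge}
If $k$ is not last, then $\ell_1-\ell_2=d\,(x_k-x_{k^+})$ for some $\ell_1,\ell_2\in\cL$ and some integer $d\ge1$.
\end{lemma}

\begin{proof}
Put $j=i_k$. Let $u\in\Z^N$ have $a_k=-1$, $a_{k^+}=1$, and all other coordinates zero. Then $u_l\coloneqq x_l(u)$ equals $1$ for $l=k,k^+$, equals $c_{i_l,j}$ for $k<l<k^+$, and is zero otherwise. By \eqref{eq:weight}, we have $\sum_lu_l\beta_l=0$. Since $w_l^{-1}\alpha_{i_l}=-w_0\beta_l$, formula \eqref{eq:form} gives $\ell(u)=-\sum_lu_lr_l$ for every trail.

Let $\Theta_i(\tau)$ be the matrix coefficient of $\exp(\tau_1f_{i_1})\cdots\exp(\tau_Nf_{i_N})$ from the weight $s_i\varpi_i^\vee$ to the weight $w_0\varpi_i^\vee$ in $V(\varpi_i^\vee)$. Its monomials are the $\tau^r$ for the trails of type $i$. Give $\tau_l$ the degree $u_l$. Since $u\notin\cC_\bi$, there is an $i$ such that the top homogeneous component $\Theta_i^{\rm top}$ has positive degree.

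Set $\tau_{k^+}=-\tau_k$ and replace each $\tau_l$ by $z^{u_l}\tau_l$. The product of the factors in positions $k,\dots,k^+$ becomes
\[
\prod_{k<l<k^+}\exp\Bigl(z^{c_{i_l,j}}\,\tau_l\,\operatorname{Ad}(\exp(z\tau_kf_j))f_{i_l}\Bigr).
\]
By the Serre relations, $\operatorname{Ad}(\exp(z\tau_kf_j))f_{i_l}$ has degree at most $-c_{i_l,j}$ in $z$. So the product stays bounded as $z\to\infty$, and $\Theta_i^{\rm top}$ is divisible by $\tau_k+\tau_{k^+}$. Consequently, the corresponding face of $\Pi_i$ has a Minkowski summand that is a segment parallel to $x_k-x_{k^+}$. This face has an edge in that direction, and we take its endpoints as $\ell_1,\ell_2$.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $k,l$ be positions with distinct letters $i=i_k$ and $j=i_l$. Suppose that $\ell-x_k=\ell'-x_l$ for some $\ell\in\cL_i$ and $\ell'\in\cL_j$. If $k$ is not last, then $i$ and $j$ lie in the same connected component of $I$, and $\alpha_i^\vee$ is strictly shorter than $\alpha_j^\vee$.
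\end{lemma}

\begin{proof}
Let $q>k$ be the last position with letter $i$, and write $n_q(\ell)=\alpha_i^\vee+R$. Then $R$ does not involve $\alpha_i^\vee$, and $0\le R\le n_q(\ell')$. Write $n_{q-1}(\ell)=m\alpha_i^\vee+R$. The coefficient of $\alpha_i^\vee$ in $n_{q-1}(\ell')$ is $m-1$, so $m\ge1$.

Put $e=-\langle\alpha_i,R\rangle$. The trail of $\ell$ has $\eta_{q-1}=\varpi_i^\vee-(m+1)\alpha_i^\vee-R$. Applying $s_i$, we see that $\varpi_i^\vee-(e-m)\alpha_i^\vee-R$ is a weight of $V(\varpi_i^\vee)$. It is not the highest weight, since $R=0$ would give $e=0<m$. Therefore $e-m\ge1$, and $e\ge2$.

In particular $R\ne0$, so Lemma~\ref{lem:bounds} gives $R\le w_q\alpha_j^\vee$. As $w_q$ does not involve $s_i$, the coroot $w_q\alpha_j^\vee$ does not involve $\alpha_i^\vee$. Hence $-\langle\alpha_i,w_q\alpha_j^\vee\rangle\ge e\ge2$, and the assertion follows.
\end{proof}

We regard $\R^m$ as the subspace of $\R^N$ on which $a_k=0$ for $k>m$, or equivalently $x_k=0$ for $k>m$. A form on $\R^m$ is a combination of $x_1,\dots,x_m$, so it has a degree.

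\begin{lemma}\label{lem:prefix}
The only form on $\R^m$ of degree $\alpha_{i_m}^\vee$ that is nonnegative on $\cC_\bi\cap\R^m$ is $x_m$.
\end{lemma}

\begin{proof}
Choose ${\bm k}\in R(w_0)$ ending with $(i_1,\dots,i_m)$. Let $b\in B(\infty)$, and compute its string datum with respect to $\bm k$. The last $m$ coordinates, followed by zeros, are the string datum of $b_{N-m}$ with respect to $\bi$. So the projection to the last $m$ coordinates maps $\cC_{\bm k}$ into $\cC_\bi\cap\R^m$. It pulls $x_l$ back to the form $x_{N-m+l}$ of $\bm k$. Now apply Proposition~\ref{prop:facets} and Lemma~\ref{lem:last} to $\bm k$.
\end{proof}

We also need an elementary fact on reduced words.

\begin{lemma}\label{lem:once}
If a letter $i$ occurs exactly once in $\bi$, then its connected component is of type $A$, and $i$ is an end vertex of that component.
\end{lemma}

\begin{proof}
Otherwise there is a path $i=j_1,\dots,j_p$ of simple edges, with $p\ge1$, such that $j_p$ either has two further neighbors $j,j'$ or is joined to a further vertex $j$ by a multiple edge. Consider the word $(j_1,\dots,j_p,j,j',j_p,\dots,j_1)$, omitting $j'$ in the second case. The only braid move that applies is the commutation of $j$ and $j'$. So this word is reduced, and every reduced word for the same element contains $i$ twice. But every element of $W$ has a reduced word that is a subword of $\bi$.
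\end{proof}

\section{Sliding procedure for string polytopes}\label{sec:slide}

A diagram isomorphism $\sigma$ gives $\Delta_\bi(\lambda)=\Delta_{\sigma(\bi)}(\sigma(\lambda))$, and we attach to it the identity map. A commutation move exchanges two adjacent letters $i,j$ with $c_{i,j}=0$. We attach to it the transposition of the two coordinates. This map identifies the two string polytopes and the two sets $\cE$, and it preserves the correspondence $x_k\leftrightarrow\beta_k$. To treat slides, we use the following product decomposition.

\begin{theorem}[{\cite[Theorem~3.11]{BZ}}]\label{thm:product}
Let $\bi=(\bi_J,\bi'')$, where $\bi_J$ is a reduced word for $w_0^J$. Then $\cC_\bi=\cC_{\bi_J}\times\cC''$, where $\cC_{\bi_J}$ is the string cone of the semisimple Lie algebra attached to $J$, and $\cC''$ depends only on $J$ and $\bi''$.
\end{theorem}

The lattice points of $\cC''$ are the string data of the elements killed by $\tilde e_j$ for all $j\in J$. Let $M$ be the length of $\bi_J$. By Proposition~\ref{prop:facets}, the set $\cL$ is the disjoint union of the set $\cL_J$ attached to $\bi_J$, whose forms involve only $a_1,\dots,a_M$, and a set $\cL''$, whose forms involve only $a_{M+1},\dots,a_N$. Put
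\begin{equation}\label{eq:base}
\cB_J=\{x_k\mid k>M\}\cup(-\cL'')\subseteq\cN_\bi .
\end{equation}
The common kernel of $\cB_J$ is $\R^M$. Restriction to $\R^M$ is a bijection $\cN_\bi\setminus\cB_J\to\cN_{\bi_J}$, which sends $x_k$ to $x_k$ for $k\le M$.

Now let $\bi$ and $\tilde\bi$ be the two words in \eqref{eq:slide}. Before $\bi''$, both consist of a reduced word for $w_0^{\{j_1,\dots,j_p\}}$, so $\tilde\bi\in R(w_0)$. Reversing the path shows that the inverse of a slide is a slide. Denote the coordinates for $\bi$ by $(a',y_p,\dots,y_1,a'')$, and those for $\tilde\bi$ by $(a',\tilde y_1,\dots,\tilde y_p,a'')$. For $1\le k\le p$, put
\[
\xi_k=y_k-y_{k-1},\qquad\tilde\xi_k=\tilde y_k-\tilde y_{k+1},\qquad \mu_k=\langle\mu,\alpha_{j_k}^\vee\rangle,
\]
where $y_0=\tilde y_{p+1}=0$ and $\mu=\lambda-\sum_la''_l\alpha_{i''_l}$.

\begin{proposition}\label{prop:slide}
For every dominant integral weight $\lambda$, the map that fixes $a',a''$ and satisfies $\tilde\xi_k=\mu_k-\xi_k$ is a unimodular equivalence $\Delta_\bi(\lambda)\to\Delta_{\tilde\bi}(\lambda)$. Its linear part identifies $\cN_\bi$ with $\cN_{\tilde\bi}$. Under this identification, the set $\cE$ of $\tilde\bi$ is obtained from that of $\bi$ by replacing the $p$ forms $x_l$ at the displayed letters $j_p,\dots,j_1$ with $-\xi_1,\dots,-\xi_p$.
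\end{proposition}

\begin{proof}
The map is clearly unimodular. By Theorem~\ref{thm:product} and the description of the standard string cone of type $A$ in \cite[Section~5]{Lit}, we have
\[
\cC_\bi=\cC_{\bi'}\times\{\xi_1,\dots,\xi_p\ge0\}\times\cC'',\qquad
\cC_{\tilde\bi}=\cC_{\bi'}\times\{\tilde\xi_1,\dots,\tilde\xi_p\ge0\}\times\cC''.
\]
The inequalities involving $a''$ alone are the same for both polytopes. The remaining inequalities of $\Delta_\bi(\lambda)$ are
\[
0\le\xi_k\le\mu_k\quad(1\le k\le p),\qquad a'\in\Delta_{\bi'}(\nu),\quad\text{where }\nu=\mu-\textstyle\sum_ky_k\alpha_{j_k}.
\]
Those of $\Delta_{\tilde\bi}(\lambda)$ are $0\le\tilde\xi_k\le\mu_k$ and $a'\in\Delta_{\bi'^+}(\tilde\nu)$, where $\tilde\nu=\mu-\sum_k\tilde y_k\alpha_{j_k}$. For $k<p$, we have
\[
\langle\nu,\alpha_{j_k}^\vee\rangle=\mu_k-\xi_k+\xi_{k+1}=\tilde\xi_k+\mu_{k+1}-\tilde\xi_{k+1}=\langle\tilde\nu,\alpha_{j_{k+1}}^\vee\rangle .
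\]
Thus the conditions on $a'$ agree term by term, while the lower and upper bounds on $\xi_k$ are exchanged.
\end{proof}

For $p=1$, the slide does not change the word, but its map is a nontrivial automorphism of the polytope. In general, $\mu$ and $\nu$ correspond to two interlacing rows of a Gelfand--Tsetlin pattern. Equivalences among the words of Gelfand--Tsetlin type were already found in \cite{CKLP}. The point of Proposition~\ref{prop:slide} is that $\bi'$ and $\bi''$ are arbitrary.

\section{Smooth vertices and Levi subalgebras}\label{sec:smooth}

In this section and the next, let $\bi$ and $\bj$ be as in Theorem~\ref{thm:main}, and suppose that their lattices are identified so that
\begin{equation}\label{eq:same}
\cN_\bi=\cN_\bj\eqqcolon\cN .
\end{equation}
The objects attached to $\bj$ are marked with a prime. Whenever we apply a move to one of the words, we transport the identification by the linear part of its map. Put
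\[
\cS=(\cE\setminus\cE')\cup(\cE'\setminus\cE),\qquad \delta=\tfrac12(h-h'),\qquad D=\{\beta_k\mid x_k\notin\cE'\}\subseteq\Phi^+ .
\]
Then $\cS=\{v\in\cN\mid v(\delta)\ne0\}$. Every form in $\cE\cup\cL$ takes the value $0$ or $1$ at $\delta$. We have $x_k(\delta)=1$ exactly when $\beta_k\in D$. For $\ell\in\cL$, we have $\ell(\delta)=1$ exactly when $-\ell\in\cE'$. The set $D$ is unchanged by commutation moves.

\subsection{Weights of smooth vertices}
A vertex is \emph{smooth} if the primitive normals of the facets through it form a lattice basis. Let $G$ be the simply connected group of $\g$, with maximal torus $T$ and Borel subgroup $B$.

\begin{theorem}[{\cite{Cal}, \cite[Section~1 and Theorem~3.2]{AB}}]\label{thm:degeneration}
Let $\lambda\in P_{++}$. There are an integer $m>0$, a flat projective family $\mathscr X\to\mathbb A^1$ with a fiberwise $T$-action, and a $T$-linearized line bundle on $\mathscr X$ with the following properties. The fibers over nonzero points are $G/B$ with the line bundle of weight $m\lambda$. The fiber over $0$ is the polarized toric variety of $m\Delta_\bi(\lambda)$. On it, the section attached to a lattice point $ma$ has $T$-weight $-m\wt(a)$.
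\end{theorem}

\begin{lemma}\label{lem:smooth}
The weight of a smooth vertex of $\Delta_\bi(\lambda)$ lies in $W\lambda$.
\end{lemma}

\begin{proof}
The vertex $z$ gives a smooth $T$-fixed point $P$ of the special fiber. By flatness, $\mathscr X\to\mathbb A^1$ is smooth at $P$. The fixed locus $\mathscr X^T$ is smooth at $P$, and its tangent space is the invariant part of that of $\mathscr X$ \cite{Ive}. By complete reducibility, this invariant part surjects onto the tangent space of $\mathbb A^1$. So the component of $\mathscr X^T$ through $P$ contains a fixed point of a fiber $G/B$. The weight of the line bundle is constant on this component. It is $-m\wt(z)$ at $P$, and it lies in $-mW\lambda$ at each fixed point of $G/B$.
\end{proof}

We use the following standard fact. If $S\subseteq\Phi^+$ and $\nu=\rho-\sum_{\beta\in S}\beta$ lies in $W\rho$, then
\begin{equation}\label{eq:unique}
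S=\{\beta\in\Phi^+\mid(\nu,\beta)<0\}.
\end{equation}
Indeed, $2(\nu,\nu)=\sum_{\beta\in\Phi^+\setminus S}(\nu,\beta)-\sum_{\beta\in S}(\nu,\beta)\le\sum_{\beta\in\Phi^+}|(\nu,\beta)|=2(\nu,\nu)$. In particular, $S$ is determined by its sum.

For $S\subseteq\Phi^+$ and $0\le k\le N$, put
\[
S_k=\{s_{i_k}\cdots s_{i_1}\beta_l\mid l>k,\ \beta_l\in S\}.
\]
This is a subset of $\Phi^+$, and it does not contain $\alpha_{i_k}$ when $k\ge1$.

\begin{definition}
A subset $D\subseteq\Phi^+$ is \emph{balanced} if the following holds for both $S=D$ and $S=\Phi^+\setminus D$. For every $\beta_k\notin S$, the reflection in $\beta_k$ preserves $\{\beta_l\in S\mid l>k\}$. Equivalently, $s_{i_k}S_k=S_k$.
\end{definition}

\begin{proposition}\label{prop:balanced}
Under \eqref{eq:same}, we have $\rho-\sum_{\beta\in D}\beta\in W\rho$, and $D$ is balanced.
\end{proposition}

\begin{proof}
Both $\delta$ and $h-\delta$ are lattice points of $\Delta_\bi(\rho)$, and their weights add up to $0$. The facets through $h-\delta$ are exactly those with normals in $\cE'$, which is a lattice basis. By Lemma~\ref{lem:smooth}, the weight of $h-\delta$ lies in $W\rho$. So does $\wt(\delta)=\rho-\sum_{\beta\in D}\beta$.

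Let $S$ be $D$ or its complement. Let $a$ be the one of these two points whose $x$-coordinates form the indicator vector of $S$, and let $b\in B(\rho)$ have string datum $a$. An element with weight in $W\rho$ lies at an end of each of its strings. By induction, $\wt(b_k)\in W\rho$ for all $k$, and one of the two numbers
\[
\varepsilon_{i_k}(b_{k-1})=a_k,\qquad\varphi_{i_k}(b_{k-1})=\langle\wt(b_k),\alpha_{i_k}^\vee\rangle-a_k=1-x_k(a)
\]
vanishes. By \eqref{eq:weight}, we have $\wt(b_k)=\rho-\sum_{\beta\in S_k}\beta$.

If $\beta_k\notin S$, then $a_k=0$ and $\langle\wt(b_k),\alpha_{i_k}^\vee\rangle=1$. So $s_{i_k}$ fixes $\sum_{\beta\in S_k}\beta$. Since $s_{i_k}S_k\subseteq\Phi^+$, we obtain $s_{i_k}S_k=S_k$ from \eqref{eq:unique}.
\end{proof}

\subsection{Balanced sets}
Let $\supp D\subseteq I$ be the union of the supports of the roots in $D$. For $K\subseteq I$, the order induced on $\Phi_K^+$ comes from a reduced word for $w_0^K$, because an inversion set meets $\Phi_K$ in an inversion set. If $D$ is balanced, then $D\cap\Phi_K$ is balanced for this order.

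\begin{lemma}\label{lem:support}
Let $D$ be balanced, and let $\alpha_j$ be the simple root $\beta_N$. If $\alpha_j\notin D$, then $j\notin\supp D$.
\end{lemma}

\begin{proof}
Put $S=\Phi^+\setminus D$. Let $u_k$ be the product, in order, of the $s_{i_l}$ with $l>k$ and $\beta_l\in S$. Write $\Inv(u)=\Phi^+\cap u(-\Phi^+)$. We have $S_{k-1}=\{\alpha_{i_k}\}\cup s_{i_k}S_k$ if $\beta_k\in S$, and $S_{k-1}=s_{i_k}S_k=S_k$ otherwise. By descending induction, $\Inv(u_k)=S_k$. In both cases, $u_k$ is the shorter of $u_{k-1}$ and $s_{i_k}u_{k-1}$.

Suppose that $u_0\le s_{i_1}\cdots s_{i_{N-1}}$ in the Bruhat order. The lifting property gives $u_k\le s_{i_{k+1}}\cdots s_{i_{N-1}}$ for all $k<N$. Then $u_{N-1}=1$, contrary to $\beta_N\in S$. Hence $u_0\not\le w_0s_{i_N}=s_jw_0$, that is, $s_j\not\le u_0w_0$. Since $\Inv(u_0w_0)=D$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:layers}
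Let $D$ be balanced. Put $J=\supp D$ and $J_1=\supp(\Phi_J^+\setminus D)$, so that
\[
\Phi_J^+\setminus\Phi_{J_1}\subseteq D\subseteq\Phi_J^+ .
\]
\begin{enumerate}
\item For each connected component $K$ of $J$, the last root of $\Phi_K^+$ does not lie in $\Phi_{J_1}$. In particular, $K\not\subseteq J_1$, and $\Phi_K^+\setminus\Phi_{J_1}$ spans the same space as $\Phi_K$.
\item After commutation moves, $\bi$ begins with a reduced word for $w_0^J$, which in turn begins with a reduced word for $w_0^{J_1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply Lemma~\ref{lem:support} in $\Phi_K$. Applied to $D\cap\Phi_K$, it shows that the last root $\alpha_j$ lies in $D$. Applied to the complement, it then gives $j\notin J_1$. The span of $\Phi_K^+\setminus\Phi_{J_1}$ is nonzero and stable under the Weyl group of $K$, so it is the span of $\Phi_K$.

(2) We first observe:
\begin{equation}\label{eq:orth}
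\text{a positive root $\gamma\notin\Phi_{\supp D}$ is orthogonal to every later root $\beta\in D$.}
\end{equation}
Indeed, $s_\gamma\beta\in D\subseteq\Phi_J$, while $\gamma$ is not in the span of $\Phi_J$.

We claim that such a $\gamma$ is also orthogonal to every later root $\beta\in\Phi_J^+\setminus D$. Let $\beta\in\Phi_K$, where $K$ is a component of $J$. By (1), some $\beta'\in\Phi_K^+\setminus\Phi_{J_1}$ is not orthogonal to $\beta$. The root $\beta''=s_\beta\beta'$ has the same two properties. By \eqref{eq:orth}, applied in $\Phi_K$ to the balanced set $\Phi_K^+\setminus D$, both $\beta'$ and $\beta''$ come after $\beta$. So they come after $\gamma$. They lie in $D$, so they are orthogonal to $\gamma$ by \eqref{eq:orth}. Since $\beta'-\beta''$ is a nonzero multiple of $\beta$, the claim follows.

If $\beta_k$ and $\beta_{k+1}$ are orthogonal, then the letters $i_k$ and $i_{k+1}$ commute. Hence commutation moves bring the roots of $\Phi_J^+$ to the front without changing their order. The word then begins with a reduced word for $w_0^J$. Now apply the same argument in $\Phi_J$ to $\Phi_J^+\setminus D$.
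\end{proof}

\subsection{Passing to a Levi subalgebra}
Apply Propositions~\ref{prop:balanced} and~\ref{prop:layers} to both words. After commutation moves, $\bi$ begins with a reduced word $\bi_J$ for $w_0^J$, and $\bj$ begins with a reduced word $\bj_{J'}$ for $w_0^{J'}$, where $J=\supp D$ and $J'=\supp D'$.

\begin{proposition}\label{prop:levi}
The sets $\cB_J$ and $\cB'_{J'}$ of \eqref{eq:base} coincide. Hence restriction to their common kernel gives $\cN_{\bi_J}=\cN_{\bj_{J'}}$, with the same $\delta$, $D$, and $D'$.
\end{proposition}

\begin{proof}
It suffices to prove
\begin{equation}\label{eq:intrinsic}
\cB_J=\{v\in\cN\setminus\cS\mid -v\in\cone(\cN\setminus\cS)\},
\end{equation}
since the right-hand side is symmetric in the two words. Put $M=|\Phi_J^+|$ and $M_1=|\Phi_{J_1}^+|$.

We have $\delta\in\R^M$, so $\cB_J\cap\cS=\emptyset$. Suppose that all forms in $\cB_J$ are nonpositive at a point $(0,a'')$. This point lies in $\cC_\bi$, so $a''\ge0$, and it satisfies $x_k\le0$ for $k>M$. Descending induction gives $a''=0$. Therefore $\cone(\cB_J)$ is a linear subspace, which proves the inclusion $\subseteq$ in \eqref{eq:intrinsic}.

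For the converse, let $h_J\in\R^M$ be the point $h$ of the word $\bi_J$. The points $\delta$ and $h_J$ have the same coordinates $x_k$ for $k>M_1$, and hence the same coordinates $a_k$ for $k>M_1$. So every form in $\cL_J\setminus\cL_{J_1}$ takes the value $1$ at $\delta$. It follows that
\begin{equation}\label{eq:rest}
\cN\setminus(\cS\cup\cB_J)\subseteq\{x_k\mid k\le M_1\}\cup(-\cL_{J_1}).
\end{equation}
By Proposition~\ref{prop:layers}(1), every letter of $J$ occurs among the positions $M_1<k\le M$. Choose real numbers $a_k$ at these positions such that $\langle\sum_{M_1<k\le M} a_k\alpha_{i_k},\alpha_j^\vee\rangle=-1$ for all $j\in J_1$. Choose $(a_1,\dots,a_{M_1})$ in the interior of the string polytope of $(i_1,\dots,i_{M_1})$ for the sum of the fundamental weights of $J_1$. At the resulting point of $\R^M$, the forms in $\cB_J$ vanish, and the forms on the right of \eqref{eq:rest} are negative. This proves the inclusion $\supseteq$.
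\end{proof}

\section{Unimodular equivalence classes of string polytopes}\label{sec:class}

We keep the assumption \eqref{eq:same}. We first reduce to the case $\cE=\cE'$, and then recover the word in that case.

\begin{proposition}\label{prop:reduce}
If $\cS\ne\emptyset$, then commutation moves followed by one slide, applied to $\bi$, make $\cS$ strictly smaller.
\end{proposition}

\begin{proof}
Since $\cE$ and $\cE'$ have the same size, $D$ and $D'$ are nonempty. By Proposition~\ref{prop:levi}, we may replace $\bi,\bj$ with $\bi_J,\bj_{J'}$, because a slide of $\bi_J$ is a slide of $\bi$. So we assume that $\supp D=I$ and $\supp D'=I'$. Let $J_1$ be as in Proposition~\ref{prop:layers}.

\smallskip\noindent\textbf{Step 1: some letter occurs only once in $\bi$.}
Put $u=-x'_N$, and let $j$ be the final letter of $\bj$. By Lemma~\ref{lem:last}, $u$ lies in $\cN$, and it is the only element of $\cN$ with $\deg'u=-\alpha_j'^\vee$. Lemma~\ref{lem:support} gives $x'_N\notin\cE$, so $x'_N(h)=-1$. Hence $u\in\cE\cap\cL$, that is, $u=x_q$ for a last position $q$ of $\bi$.

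Suppose that $q=k^+$ for some $k$. By Lemma~\ref{lem:edge}, there are $v_1,v_2\in-\cL$ and $d\ge1$ with
\[
d\,x_k+v_1=d\,u+v_2 .
\]
Apply $\deg'$ and compare the coefficients of $\alpha_j'^\vee$. Neither $x_k$ nor $v_1$ equals $u$, so each has coefficient at least $0$. On the right, the coefficient is at most $1-d$. Thus $d=1$, the forms $x_k$ and $v_1$ have coefficient $0$, and $v_2=x'_l$ for a position $l$ of $\bj$ with letter $j$.

Now $\deg'(x_k+v_1)=0$. So $\{x_k,v_1\}=\{x'_m,-\ell'\}$, where $\ell'\in\cL'$ and the letter of $\bj$ at $m$ is not $j$. The relation becomes $\ell'=x'_m+x'_N-x'_l$. If $l<N$, then $n'_l(\ell')$ has a negative coefficient, contrary to Lemma~\ref{lem:bounds}. So $l=N$, and $x_k=-v_1\in\cL$. This contradicts Lemma~\ref{lem:last}, as $k$ is not last. Hence the letter $i_q$ occurs only once.

\smallskip
By Lemma~\ref{lem:once}, the component $K$ of $i_q$ is of type $A_p$, and we can number it $1,\dots,p$ so that $i_q=p$. Letters from different components commute, and the corresponding forms involve disjoint sets of coordinates. We may therefore move the letters of $K$ to the front and ignore the other components. From now on, $N$, $w_0$, and $J_1$ refer to $K$ only.

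By \cite[Proposition~3.2]{CKLP}, commutation moves bring the word to the form
\[
(\bi',\ p,p-1,\dots,1,\ \bi'').
\]
Neither $\bi'$ nor $\bi''$ contains $p$. In the wiring diagram, the displayed letters are therefore all the crossings of the last wire, which then stays in the first position. So $\bi''$ does not contain $1$ either.

\smallskip\noindent\textbf{Step 2: the word $\bi''$ is empty.}
Otherwise the word ends with a letter $j$ such that $2\le j\le p-1$. Then $\beta_N=\alpha_{j^*}$ with $j^*=p+1-j$, and $j^*\notin J_1$ by Proposition~\ref{prop:layers}(1). Use commutation moves to bring the $M_1$ roots of $\Phi_{J_1}^+$ to the front. This does not affect the final letter. Let $t<N$ be the previous position with letter $j$, which exists by Lemma~\ref{lem:once}.

Fix $i\in\{j-1,j+1\}$. The module $V(\varpi_i^\vee)$ has a basis indexed by the Young diagrams in an $i\times(p+1-i)$ rectangle. The boxes are colored by diagonals, with corner box $\square$ of color $i$. The operator $f_m$ adds a box of color $m$ if this is possible, and acts by zero otherwise. So a trail of type $i$ is a chain of diagrams $Z_N=\square\subseteq\dots\subseteq Z_0$ ending with the rectangle, in which $Z_{k-1}\setminus Z_k$ is empty or a box of color $i_k$.

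Let $Y_k$ be the diagram of $w_k\varpi_i^\vee$, and let $\Gamma$ be the diagram with two boxes, of colors $i$ and $j$. We have $Y_N=Y_{N-1}=\emptyset$. Hence $Y_k$ has no box of color $j$ for $k\ge t$, and the only box that can be added at step $t$ belongs to $\Gamma$. It follows that, for both $m=t$ and $m=N$, the chain
\[
Z_k=\begin{cases}Y_k\cup\square&(k\ge m),\\ Y_k\cup\Gamma&(k<m)\end{cases}
\]
is a trail. Call its form $\ell^{(m)}$. Since $n_k(\ell^{(m)})$ records the colors of $Z_k\setminus Y_k$, we get
\begin{equation}\label{eq:twice}
\ell^{(N)}-\ell^{(t)}=x_t-x_N .
\end{equation}

In the Bruhat order, $w_{M_1}=w_0^{J_1}w_0\ge w_0^{K\setminus\{j^*\}}w_0$. The latter is the Grassmannian permutation with descent $j$ and shape $j\times(p+1-j)$. It has a reduced word ending with $(j,j-1,j+1,j)$. So $w_{M_1}\ge s_js_i$, and $\Gamma\subseteq Y_{M_1}$. In particular $t>M_1$, and $n_k(\ell^{(m)})=0$ for $k\le M_1$. Thus both forms involve only the $x_k$ with $k>M_1$, and they take the value $1$ at $\delta$.

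Both forms are then convex combinations of those $\ell\in\cL_i$ with $\ell(\delta)=1$, that is, with $-\ell\in\cE'$. By \eqref{eq:twice}, the nonzero form $x_t-x_N$ lies in the span of $\cE'\cap(-\cL_i)$. This holds for both $i=j-1$ and $i=j+1$, which contradicts the linear independence of $\cE'$.

\smallskip\noindent\textbf{Step 3: the slide.}
The word for $K$ is now $(\bi',p,\dots,1)$, where $\bi'$ is a reduced word for $w_0^{\{1,\dots,p-1\}}$. So a slide applies. The roots at the displayed letters are those involving $\alpha_p$, and the last of them is $\alpha_p$. By Proposition~\ref{prop:layers}, we have $p\notin J_1$, so all these roots lie in $D$. Thus the $p$ forms $x_l$ at these letters take the value $1$ at $\delta$. In the Levi subalgebra, these forms equal $\xi_p,\dots,\xi_1$, so each $\xi_k$ also takes the value $1$ at $\delta$. Hence the $2p$ normals exchanged in Proposition~\ref{prop:slide} all lie in $\cS$, and the slide removes them from $\cS$.
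\end{proof}

\begin{proposition}\label{prop:rigid}
Suppose that $\cE=\cE'$. Then there is a diagram isomorphism $\sigma$ such that, after commutation moves, $\bj=\sigma(\bi)$ and the identification of lattices is the identity.
\end{proposition}

\begin{proof}
We have $\cL=\cL'$, so the two string cones coincide. Identify the positions of the two words through $\cE=\cE'$. By Lemma~\ref{lem:last}, the last positions are the same for both words. Identify $I$ with $I'$ so that each last position has the same letter in both words.

\smallskip\noindent\textbf{Step 1: every position has the same letter in both words.}
Let $k$ be a position that is not last, and let $l$ be the next position in $\bj$ with the same letter as $k$ in $\bj$. Lemma~\ref{lem:edge} for $\bj$ gives $\ell_1-\ell_2=d(x_k-x_l)$ with $\ell_1,\ell_2\in\cL$. Suppose that $i_k\ne i_l$. Taking degrees for $\bi$, we find $d=1$, $\ell_1\in\cL_{i_k}$, and $\ell_2\in\cL_{i_l}$. By Lemma~\ref{lem:cross},
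\begin{equation}\label{eq:shorter}
\text{$i_k$ and $i_l$ lie in one component of $I$, and $\alpha_{i_k}^\vee$ is shorter than $\alpha_{i_l}^\vee$.}
\end{equation}
If $l$ were not last, the same lemma would give the opposite inequality. So $l$ is last.

Let $Z_i$ and $Z'_i$ be the sets of positions with letter $i$ in $\bi$ and in $\bj$, respectively, that are not last. We have shown that each $Z'_j$ is contained in some $Z_i$. By symmetry, the nonempty sets $Z_i$ coincide with the nonempty sets $Z'_j$ up to labeling.

Suppose that $Z_i=Z'_j\ne\emptyset$ with $i\ne j$. Apply \eqref{eq:shorter} to the element of $Z'_j$ that comes latest in $\bj$. It shows that $\alpha_i^\vee$ is shorter than $\alpha_j^\vee$, and that $i$ and $j$ lie in one component of the diagram of $\g$. This component is not simply laced, so $Z_j\ne\emptyset$ by Lemma~\ref{lem:once}. Hence $Z_j=Z'_m$ for some $m$, and $m\ne j$ because $Z'_j=Z_i$. By the same argument, $\alpha_j^\vee$ is shorter than $\alpha_m^\vee$ in the same component. An irreducible root system does not have three root lengths, so $Z_i=Z'_i$ for all $i$.

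\smallskip\noindent\textbf{Step 2: the Cartan matrices agree.}
By Step~1, $\Delta_\bi(\lambda)=\Delta_\bj(\lambda)$ for all dominant integral $\lambda$, where weights are identified through their coordinates $\langle\lambda,\alpha_i^\vee\rangle$. Counting lattice points shows that $\g$ and $\g'$ have the same Weyl dimension polynomial. Its linear factors give the positive coroots up to scalars. Coroots are primitive in the coroot lattice, so the two sets of positive coroots coincide as subsets of $\Z^I$. The Cartan matrices are determined by these sets, through root strings. Thus $\sigma\colon I\to I'$ is a diagram isomorphism, and we may assume that $\g=\g'$.

\smallskip\noindent\textbf{Step 3: the words agree.}
Write $\bj=(j_1,\dots,j_N)$, with positions numbered in its own order. Assume inductively that $j_k=i_k$ and $x'_k=x_k$ for all $k>m$. Then the subspace $\R^m$ is the same for both words, and by Step~1 so is the degree of a form on it. The element $s_{j_1}\cdots s_{j_m}=s_{i_1}\cdots s_{i_m}$ has the right descent $i_m$. So there is a $k\le m$ with
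\[
s_{j_m}\cdots s_{j_{k+1}}\alpha_{j_k}^\vee=\alpha_{i_m}^\vee .
\]
The left-hand side is the degree of the coordinate $a'_k$ on $\R^m$. Indeed, at the point of $\R^m$ with $x'_l=\langle\lambda,\alpha_{j_l}^\vee\rangle$ for $l\le m$, we have $a'_k=\langle s_{j_{k+1}}\cdots s_{j_m}\lambda,\alpha_{j_k}^\vee\rangle$.

Since $a'_k\ge0$ on the string cone, Lemma~\ref{lem:prefix} gives $a'_k=x_m$ on $\R^m$. But $x_m$ is one of $x'_1,\dots,x'_m$. By the definition of these forms, it must be $x'_k$, and $c_{j_k,j_l}=0$ for $k<l\le m$. So commutation moves bring the position $k$ of $\bj$ to the place $m$. Its letter is $i_m$ by Step~1. This completes the induction. At the end, $\bj=\bi$ and $x'_k=x_k$ for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{sec:slide} shows that (2) implies (1). Conversely, let $F\colon\Delta_\bi(\lambda)\to\Delta_\bj(\mu)$ be a unimodular equivalence. By Proposition~\ref{prop:facets}, its linear part gives an identification \eqref{eq:same}. Apply Proposition~\ref{prop:reduce} until $\cS$ is empty, and then apply Proposition~\ref{prop:rigid}. We obtain a diagram isomorphism $\sigma$ with $\sigma(\bi)\approx\bj$, and a composite $F_0\colon\Delta_\bi(\lambda)\to\Delta_\bj(\sigma(\lambda))$ of the maps of Section~\ref{sec:slide} with the same linear part as $F$.

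Thus $F\circ F_0^{-1}$ is a translation taking $\Delta_\bj(\sigma(\lambda))$ to $\Delta_\bj(\mu)$. It preserves the facet hyperplane $\ell=0$ for each $\ell\in\cL'$. These forms span the dual space, since the string cone contains no line. So the translation is zero, and $F=F_0$. Comparing the remaining facets gives $\sigma(\lambda)=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
The dense torus of a projective toric variety is a maximal torus in the identity component of its automorphism group, and maximal tori are conjugate. So isomorphic projective toric varieties have isomorphic fans. The primitive ray generators give an identification \eqref{eq:same}, and Propositions~\ref{prop:reduce} and~\ref{prop:rigid} yield $\sigma(\bi)\approx\bj$.

For the count, fix $\bi$ in type $A_n$, and consider all words $\bj$ that admit an identification \eqref{eq:same}. The set $\cE'$ is determined by $D$. By Proposition~\ref{prop:balanced} and \eqref{eq:unique}, there are at most $|W|$ possibilities for $D$. By Proposition~\ref{prop:rigid}, the set $\cE'$ determines the commutation class of $\bj$ up to a diagram automorphism. So each isomorphism class of varieties $X_\bi(\lambda)$ comes from at least one and at most $2(n+1)!$ commutation classes. The number of commutation classes is $2^{\Theta(n^2)}$ by \cite[Section~9]{Knu}, and the assertion follows.
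\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GT}]
By \cite[Corollary~7]{Lit}, the polytope $GT_{C_n}(\lambda)$ is unimodularly equivalent to the string polytope of $\bi_C^{(n)}$. Any two consecutive letters of this word are adjacent in the diagram, so no commutation move applies. Its first two letters are joined by a double edge, so no slide with $p\ge2$ applies. The diagram $C_n$ has no nontrivial automorphism. Theorem~\ref{thm:main} now gives the result.
\end{proof}

\begin{example}\label{ex:count}
Let $\lambda\in P_{++}$ and $\lambda^*=-w_0\lambda$. In type $A_3$ there are eight commutation classes. Four of them form the $\approx$-class of $(1,2,1,3,2,1)$. The other four are represented by
\[
(1,2,3,2,1,2),\quad(3,2,1,2,3,2),\quad(2,1,3,2,1,3),\quad(1,3,2,1,3,2),
\]
and they admit no slide with $p\ge2$. The diagram involution exchanges the first two and fixes the last two. So the polytopes $\Delta_\bi(\lambda)$ form $5$ classes if $\lambda\ne\lambda^*$, and $4$ classes if $\lambda=\lambda^*$.

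In type $A_4$ there are $62$ commutation classes. Sixteen of them contain a word ending with $(4,3,2,1)$ or $(1,2,3,4)$. These form five $\approx$-classes, one for each $\approx$-class of type $A_3$. Among the other $46$, only slides with $p=2$ change the class. Each of the six words $(i,j,i)$ with $|i-j|=1$ is a prefix in exactly four commutation classes. These $24$ classes are distinct, and eight of them are among the sixteen above. So slides join eight pairs among the $46$, leaving $38$ classes. The involution acts freely on these $38$, and it has four orbits on the other five. Hence there are $43$ unimodular equivalence classes if $\lambda\ne\lambda^*$, and $19+4=23$ if $\lambda=\lambda^*$. The last number agrees with the computation for $\lambda=2\rho$ in \cite[Proposition~3.3]{HKL}.
\end{example}

\end{document}
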